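\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\bound}{\mathsf{bound}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\seg}{\mathsf{seg}}
\newcommand{\rt}{\mathsf{rt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Simpler Labels for Routing in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a routing labeling scheme for trees, the labels of two nodes $u$ and $w$ determine the port through which a packet should leave $u$ to reach $w$. Gawrychowski, Janczewski, and {\L}opusza\'nski [SODA 2021] constructed such a scheme with labels of length $\log n+\Oh((\log\log n)^2)$, ports ordered by subtree size, a polylogarithmic-time decoder, and a near-linear-time encoder. Their proof rounds the children of every node through two separate hierarchies, each with its own analysis.

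We give a short and self-contained proof of their theorem. The routing table of a node is the transcript of one greedy loop, and its cost is bounded by one chain of inequalities. The space reserved for a subtree is a closed-form function of its size, so the identifiers are assigned in a single top-down pass.
\end{abstract}

\section{Introduction}

A labeling scheme stores a graph in its own nodes. Every node receives a binary string, and a query about two nodes must be answered from their two strings alone. The idea was studied for adjacency by Kannan, Naor, and Rudich~\cite{KNR} and put in a general form by Peleg~\cite{Peleg}. The main measure of a scheme is the length of its longest label.

\paragraph{Routing.}
In the routing problem, the edges leaving a node are identified by port numbers, and a query asks which port leads towards a given destination. Trees are the central special case, because compact routing schemes for general graphs, such as that of Thorup and Zwick~\cite{TZ}, forward packets along suitably chosen trees.

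\paragraph{Labeling schemes in trees.}
For several basic queries on trees with $n$ nodes, the optimal label length is $\log n$ plus a smaller term, and that term is what distinguishes the problems. It is $\Oh(1)$ for adjacency~\cite{ADK} and $\Theta(\log\log n)$ for ancestry~\cite{ABR,FK}. For ancestry, Dahlgaard, Knudsen, and Rotbart~\cite{DKR} later reached the optimal order with a much simpler scheme. Our aim is to do the same for routing.

\paragraph{Routing labeling schemes in trees.}
When the ports are fixed in advance, $\Theta(\log^2 n/\log\log n)$ bits are necessary and sufficient~\cite{FG01,FG02}. We work in the designer-port model, where the scheme numbers the ports itself. Table~\ref{tab:history} lists the known bounds. The best upper bound, $\log n+\Oh((\log\log n)^2)$, is due to Gawrychowski, Janczewski, and {\L}opusza\'nski~\cite{GJL}. A recent preprint of Li~\cite{Li} gives a matching lower bound. We know of no proof of the upper bound other than the original one.

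\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
\textbf{Upper bounds} & \textbf{Lower bounds}\\
\hline
$\Oh(\log n)$ \cite{FG01} & \\
$\log n+\Oh(\log n\cdot\log\log\log n/\log\log n)$ \cite{TZ} & $\log n+\Omega(\log\log n)$ \cite{ABR,GJL}\\
$\log n+\Oh((\log\log n)^2)$ \cite{GJL}, reproved here & $\log n+\Omega((\log\log n)^2)$ \cite{Li}\\
\hline
\end{tabular}
\caption{Label length for designer-port routing in trees.}
\label{tab:history}
\end{table}

\paragraph{Our results.}
We give a simpler proof of the main theorem of~\cite{GJL}, with all of its guarantees (Theorem~\ref{th:main}). The labels have $\log n+\Oh((\log\log n)^2)$ bits, the ports are canonical, the decoder takes polylogarithmic time, and the encoder takes $\Oh(n\log n)$ time. The proof relies on no earlier result about labeling schemes, and the algorithms use only exact integer arithmetic.

\paragraph{Overview of the methods.}
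The outline comes from earlier work. Every subtree receives an interval of identifiers, and a rounded length of this interval is enough to test ancestry~\cite{FK,DKR}. To route downwards, a node keeps a table of rounded sizes of its children's subtrees, and the table is hidden in the lowest bits of its identifier. Hiding data in this way was used for adjacency in~\cite{ADK} and for routing in~\cite{GJL}. We also take from~\cite{GJL} the plan of rounding both the sizes and the ranks of the children, more coarsely for smaller children, of allowing dummy ports, and of writing a monotone sequence as a path in a grid. Rounding a monotone sequence on predetermined blocks of indices goes back at least to Birg\'e~\cite{Birge}.

Most of the work in~\cite{GJL} lies in carrying out this plan, and that is the part we replace. There, sizes are rounded using preclasses, which are split or merged into classes. Ranks are rounded using pregroups, which are split or merged into groups. Each hierarchy needs its own lemma, with separate cases for splitting and merging. The interval lengths are then bounded by an induction over heavy paths involving a product over all levels, and the tree is padded with artificial leaves to make the estimates valid at small nodes.

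In Section~\ref{sec:rounding} we replace both hierarchies by a loop that, in every step, raises either the current rank or the current relative size to the power $1+\delta$. All the resulting loss is paid for by a change of exponent: the sum of the $(1+9\delta)$-th powers of the rounded relative sizes is smaller than the sum of the original ones. In Section~\ref{sec:scheme} we reserve space proportional to $s(1+\lceil\log s\rceil)^K$ for a subtree of size $s$, where $K=\Theta(\log\log n)$. Below any scale $M$, this function decays at least as fast as a power with exponent $1+\Theta(K/\log M)$, which is what the loop requires. A single inequality then covers every node, small or large.

\section{Preliminaries}

Logarithms are binary. The input is a rooted tree $T$ on $n\ge2$ nodes, and $T_u$ is the subtree rooted at $u$. When a node $u$ is under discussion, we write $s=|T_u|$ and list its children as $v_1,\ldots,v_d$, so that the sizes $s_j=|T_{v_j}|$ satisfy $s_1\ge\cdots\ge s_d$. For a leaf we put $s_1=0$. The child $v_1$ is \emph{heavy} and the others are \emph{light}. The \emph{light weight} of $u$ is $W=s_2+\cdots+s_d$, so $s=1+s_1+W$.

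\begin{definition}
A \emph{routing labeling scheme} consists of an encoder and a decoder. The encoder sees $T$. It gives every node $u$ a binary label $\ell(u)$ and numbers the edges from $u$ to its children with the ports $1,\ldots,d$. The decoder sees only $\ell(u)$ and $\ell(w)$, for two distinct nodes of $T$. It returns $0$ if $w\notin T_u$, and otherwise the port of the child of $u$ whose subtree contains $w$. The scheme is \emph{canonical} if port $j$ always leads to $v_j$.
\end{definition}

\paragraph{Computational model.}
We use the word RAM with words of $\Omega(\log n)$ bits and the usual arithmetic operations. An integer $x\ge0$ can be written in a self-delimiting way on $\Oh(\log(x+2))$ bits, for example by doubling each of its binary digits and appending $01$.

\section{Routing tables with greedy rounding}
\label{sec:rounding}

This section concerns only a sequence of numbers, which will later be the sizes of the subtrees of the light children of one node.

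\begin{lemma}
\label{lem:round}
Let $b,m\ge1$ and $d\ge2$ be integers, and let $M=2^m$. Let $s_2\ge\cdots\ge s_d\ge1$ be integers with $js_j\le M$ for every $j$. There is a string of at most $2b\log m+1$ bits that, together with $b$ and $m$, determines an integer $D\ge d$ and integers $y_2,\ldots,y_D\in[1,M/2]$ such that $y_j\ge s_j$ for $2\le j\le d$, and
\[
\sum_{j=2}^{D}\Bigl(\frac{y_j}{M}\Bigr)^{1+9/b}\le\frac{b}{b+1}\sum_{j=2}^{d}\frac{s_j}{M}.
\]
\end{lemma}

The string is the output of Algorithm~\ref{alg:round}. The algorithm keeps a rank $j$ and an upper bound $y$ on $s_j$. It lowers $y$ if it can, and otherwise assigns $y$ to a whole \emph{block} of ranks starting at $j$. The last block may run past $d$, and $D$ is its last rank.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\State $\delta\gets1/b$, \ $j\gets2$, \ $y\gets M/2$
\While{$j\le d$}
  \If{$s_j\le\lfloor y(y/M)^{\delta}\rfloor$}
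    \State output $0$, and set $y\gets\lfloor y(y/M)^{\delta}\rfloor$
  \Else
    \State output $1$, and give the value $y$ to the block $j,\ldots,\lfloor j^{1+\delta}\rfloor$
    \State $j\gets\lfloor j^{1+\delta}\rfloor+1$
  \EndIf
\EndWhile
\end{algorithmic}
\caption{Greedy rounding of $s_2,\ldots,s_d$.}
\label{alg:round}
\end{algorithm}

For example, for $M=16$, $b=2$, and the sizes $7,4,4,3,2,1$, the output is $10101$. It describes $y_2=8$, then $y_3=y_4=y_5=5$, and then $y_6=\cdots=y_{14}=2$.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The output records which branch was taken in every step, so the run can be replayed from the output, $b$, and $m$. The inequality $s_j\le y$ holds at the start, and it is preserved by both branches as long as $j\le d$. Hence $1\le y\le M/2$ throughout, and $y_j\ge s_j$ for $2\le j\le d$.

\emph{Length.} Both $\log(M/y)$ and $\log j$ start at $1$, and both are at most $m$ while $j\le d$, because $y\ge1$ and $d\le M$. Every $0$ multiplies the first by at least $1+\delta$, and every $1$ multiplies the second by at least $1+\delta$. As $(1+\delta)^b\ge2$, a number that stays in $[1,m]$ undergoes at most $b\log m$ such multiplications. Allowing for the final $1$, which takes $j$ past $d$, we get at most $2b\log m+1$ bits.

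\emph{Cost.} Put $p_k=s_k/M$, so that $p_k\le1/k\le1/2$. Take a real $t\in(1,D]$, and let $k\ge2$ be the integer with $(k-1)^{1+\delta}<t\le k^{1+\delta}$. Suppose that the block containing $\lceil t\rceil$ starts at rank $j\le d$ and has value $y$. Then $j^{1+\delta}\ge t>(k-1)^{1+\delta}$, so $k\le j\le d$. The test failed when this block was created, so the integer $s_j$ exceeds $y(y/M)^\delta$. Therefore $(y/M)^{1+\delta}<p_j\le p_k$. Since $1+9\delta\ge(1+\delta)(1+4\delta)$ for $\delta\le1$, we obtain
\[
(y_{\lceil t\rceil}/M)^{1+9\delta}\le p_k^{1+4\delta}.
\]
Integrating over $t\in(1,D]$ gives
\begin{align*}
\sum_{j=2}^{D}(y_j/M)^{1+9\delta}
&\le\sum_{k=2}^{d}\bigl(k^{1+\delta}-(k-1)^{1+\delta}\bigr)\,p_k^{1+4\delta}\\
&\le(1+\delta)\sum_{k=2}^{d}(kp_k)^{\delta}\,p_k^{3\delta}\,p_k
\;\le\;(1+\delta)\,8^{-\delta}\sum_{k=2}^{d}p_k .
\end{align*}
The second step is the mean value theorem, and the third uses $kp_k\le1$ and $p_k\le1/2$. Finally, $8^\delta\ge e^{2\delta}\ge(1+\delta)^2$, so the last factor in front of the sum is at most $1/(1+\delta)=b/(b+1)$.
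\end{proof}

\section{Final scheme with closed-form segments}
\label{sec:scheme}

We can now prove the theorem.

\begin{theorem}[Gawrychowski, Janczewski, and {\L}opusza\'nski~\cite{GJL}]
\label{th:main}
Trees on $n$ nodes admit a canonical routing labeling scheme whose labels have $\log n+\Oh((\log\log n)^2)$ bits, whose decoder runs in polylogarithmic time, and whose encoder runs in $\Oh(n\log n)$ time.
\end{theorem}

Fix $L=\lceil\log n\rceil$ and $K=72\lceil\log(L+1)\rceil$. For an integer $x\ge1$ let
\[
g(x)=(1+\lceil\log x\rceil)^K\qquad\text{and}\qquad f(x)=x\,g(x),
\]
and put $f(0)=0$. Both functions are nondecreasing.

Every node $u$ will receive an integer $a(u)$, which defines two intervals of integers, its \emph{segment} and its \emph{core}:
\[
\seg(u)=\bigl[a(u),\,a(u)+(3L+1)f(s)\bigr),\qquad
\core(u)=\bigl[a(u),\,a(u)+3Lf(s)\bigr).
\]
The identifiers of the nodes of $T_u$ will lie in the core. The rest of the segment will stay empty, so $u$ will need to know the end of its core only approximately.

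\subsection{Encoder}

\paragraph{Routing tables.}
Port $j$ of $u$ leads to $v_j$, so the scheme is canonical. Suppose that $d\ge2$, and let $M=2^m$ be the least power of two with $js_j\le M$ for all $2\le j\le d$. For these $j$ we have $js_j\le s$ and $js_j\le2(j-1)s_j\le2W$. Thus
\begin{equation}
\label{eq:M}
1\le m\le\lceil\log s\rceil\le L\qquad\text{and}\qquad M\le4W.
\end{equation}
Apply Lemma~\ref{lem:round} with $b=\lceil36m/K\rceil$, and note that $1\le b\le m\le L$. The resulting string is the \emph{routing table} $\rt(u)$, and $z$ denotes its length. Since $K\ge72\log m$,
\begin{equation}
\label{eq:z}
z\le2(36m/K+1)\log m+1\le m+2\log m+1.
\end{equation}
If $d\le1$, the table is empty, and we put $m=z=0$ and $D=1$.

The core of $u$ has to hold three things: a window of $2^z$ candidates for the identifier of $u$, a \emph{slot} of length $(3L+1)f(y_j)$ for every $j=2,\ldots,D$, and the core of the heavy child. The next lemma says that they fit.

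\begin{lemma}
\label{lem:fit}
For every node $u$,
\[
2^z+(3L+1)\sum_{j=2}^{D}f(y_j)+3Lf(s_1)\le3Lf(s).
\]
\end{lemma}

\begin{proof}
We have $f(s)-f(s_1)\ge(s-s_1)g(s)=(W+1)g(s)$. This settles the case $d\le1$, so let $d\ge2$. By~\eqref{eq:M}, $g(M)\le g(s)$. It is therefore enough to bound the first two terms by $3LWg(M)$.

For the window, \eqref{eq:M} and~\eqref{eq:z} give
\[
2^z\le2m^2M\le8m^2W\le(m+1)^5W\le Wg(M).
\]
For the slots, take an integer $y\in[1,M/2]$ and let $t=\log(M/y)\ge1$. Then $\lceil\log y\rceil=m-\lfloor t\rfloor$. Using $1-x\le2^{-x}$ for $x\ge0$, together with $\lfloor t\rfloor\ge t/2$, $m+1\le2m$, and $b\ge36m/K$, we get
\[
\frac{g(y)}{g(M)}=\Bigl(1-\frac{\lfloor t\rfloor}{m+1}\Bigr)^{K}\le2^{-Kt/(4m)}\le2^{-9t/b}=\Bigl(\frac yM\Bigr)^{9/b}.
\]
Hence, by Lemma~\ref{lem:round} and $b\le L$,
\[
\sum_{j=2}^{D}f(y_j)\le Mg(M)\sum_{j=2}^{D}\Bigl(\frac{y_j}{M}\Bigr)^{1+9/b}\le\frac{L}{L+1}\,Wg(M).
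\]
It remains to note that $1+(3L+1)L/(L+1)\le3L$ for $L\ge1$.
\end{proof}

\paragraph{Assigning identifiers.}
We put $a=0$ at the root and proceed downwards. Given $a(u)$, the encoder does the following.
\begin{enumerate}
\item The identifier $\start(u)$ is the unique integer in $[a(u),a(u)+2^z)$ whose $z$ lowest bits spell $\rt(u)$.
\item The slots $2,\ldots,D$ are placed one after another, beginning at $\start(u)+1$. For $2\le j\le d$, we let $a(v_j)$ be the first position of slot $j$. The slots with $j>d$ stay empty.
\item If $u$ is not a leaf, $a(v_1)$ is the first position after $\start(u)$ and all the slots.
\end{enumerate}

\begin{lemma}
\label{lem:nest}
Let $u\ne w$. If $w\in T_u$, then $\start(w)\in\core(u)$ and $\start(w)>\start(u)$. If $w\notin T_u$, then $\start(w)\notin\seg(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fit}, $\core(u)$ contains $\start(u)$, all the slots, and $\core(v_1)$. The segment of a light child $v_j$ lies in slot $j$, because $s_j\le y_j$. The segment of $v_1$ extends its core by $f(s_1)\le f(s)$, so it lies in $\seg(u)$. Thus every child $v$ satisfies $\core(v)\subseteq\core(u)$ and $\seg(v)\subseteq\seg(u)$. Moreover, the segments of the children are pairwise disjoint and lie to the right of $\start(u)$. As this holds at every node, the first statement follows.

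Now let $w\notin T_u$. Let $x$ be the nearest common ancestor of $u$ and $w$, and let $v$ be the child of $x$ with $u\in T_v$. Either $w=x$, or $\start(w)$ lies in the segment of another child of $x$. In both cases $\start(w)$ is outside $\seg(v)$, which contains $\seg(u)$.
\end{proof}

Finally, let $h=\lfloor\log f(s)\rfloor$, and let $\bound(u)$ be the least multiple of $2^h$ such that
\[
\start(u)+\bound(u)\ge a(u)+3Lf(s).
\]
This overshoots the end of the core by less than $2^h\le f(s)$, and so does not pass the end of the segment. By Lemma~\ref{lem:nest}, for $w\ne u$,
\begin{equation}
\label{eq:anc}
w\in T_u\iff0<\start(w)-\start(u)<\bound(u).
\end{equation}

\subsection{Resulting labels}

\paragraph{Structure of a label.}
The label $\ell(u)$ begins with the five numbers $L$, $m$, $z$, $h$, and $\bound(u)/2^h$, written in a self-delimiting way. They are followed by $\start(u)$ in binary. The table needs no further space, since it is $\start(u)\bmod2^z$ written on $z$ bits.

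\paragraph{Length of a label.}
We have $m\le L$, $z=\Oh(L)$ by~\eqref{eq:z}, and $h\le L+K\log(L+1)=\Oh(L)$. Also $\bound(u)/2^h\le6L$, because $f(s)<2^{h+1}$. The five numbers therefore take $\Oh(\log\log n)$ bits. All identifiers lie in the core of the root, so they are smaller than $3Ln(L+1)^K$. The total length is at most
\[
\log n+K\log(L+1)+\Oh(\log\log n)=\log n+\Oh((\log\log n)^2).
\]

\subsection{Decoder}

The decoder is Algorithm~\ref{alg:decode}. It first uses~\eqref{eq:anc} to decide whether to route up. If $w\in T_u$, it replays Algorithm~\ref{alg:round} from $\rt(u)$, which reveals the slots block by block. When $w\in T_{v_j}$ with $j\ge2$, the identifier of $w$ lies in $\core(v_j)$, hence in slot $j$, and $j$ is returned. When $w\in T_{v_1}$, it lies after all the slots, and $1$ is returned. So the answer is always correct.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\State $\Delta\gets\start(w)-\start(u)$
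\If{$\Delta\le0$ or $\Delta\ge\bound(u)$} \Return $0$ \EndIf
\If{$z=0$} \Return $1$ \EndIf
\State compute $K$, $M$, and $\delta=1/b$ from $L$ and $m$
\State $\Delta\gets\Delta-1$, \ $j\gets2$, \ $y\gets M/2$
\For{each bit of $\rt(u)$}
  \If{the bit is $0$}
    \State $y\gets\lfloor y(y/M)^\delta\rfloor$
  \Else
    \State $j'\gets\lfloor j^{1+\delta}\rfloor+1$, \ $\lambda\gets(3L+1)f(y)$ \Comment{$j'-j$ slots of length $\lambda$}
    \If{$\Delta<(j'-j)\lambda$} \Return $j+\lfloor\Delta/\lambda\rfloor$ \EndIf
    \State $\Delta\gets\Delta-(j'-j)\lambda$, \ $j\gets j'$
  \EndIf
\EndFor
\State \Return $1$
\end{algorithmic}
\caption{Finding the port from $u$ towards $w$.}
\label{alg:decode}
\end{algorithm}

\paragraph{Running time.}
The value $\lfloor j^{1+\delta}\rfloor$ is the largest integer $x$ with $x^b\le j^{b+1}$, and $\lfloor y(y/M)^\delta\rfloor$ is the largest integer $x$ with $Mx^b\le y^{b+1}$. Each is found exactly by binary search, using integers of $\Oh(L^2)$ bits. All other numbers have $\Oh(L)$ bits, and the table has $\Oh(L)$ bits, so the decoder takes polylogarithmic time.

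For the encoder, observe that the successive values of $j$ and of $y$ in Algorithm~\ref{alg:round} come from two sequences that depend only on $m$ and $L$. We tabulate these sequences for all $m\le L$, along with the $L+1$ relevant values of $g$, in polylogarithmic time. Computing the subtree sizes and sorting the children takes $\Oh(n\log n)$ time. After that a node takes $\Oh(d+L)$ time, as its empty slots all belong to the last block and are skipped with one multiplication. The total is $\Oh(n\log n)$, which completes the proof of Theorem~\ref{th:main}.\qed

\section{Conclusions}

We have derived the bound $\log n+\Oh((\log\log n)^2)$ from one rounding lemma and one explicit choice of segment lengths. The square has a direct explanation in this proof. The loop spends $\Oh(\log\log n)$ bits per unit of the precision $b$, which dictates the exponent $K=\Theta(\log\log n)$ in $g$, and each of the $K$ factors of $g$ adds about $\log\log n$ bits to an identifier. We made no attempt to optimise the constant $72$.

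Our decoder reads the table bit by bit. A separate construction in~\cite{GJL}, which we have not revisited, answers queries in constant time with labels of length $\log n+\Oh((\log\log n)^3)$. We do not know whether constant time is possible with a second-order term of $\Oh((\log\log n)^2)$.

\end{document}
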